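# Sharp oracle bounds and simultaneous confidence bands for two-step spline estimating equations with large cluster sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-step spline estimating equations for generalized additive partially linear models with growing cluster sizes. Apart from bias and second-order terms, the two-step estimator of a component lies within $O_p\{(\tau_n/N)^{1/2}\}$ of the oracle estimator. Here $N$ is the total sample size and $\tau_n$ measures the mismatch between the true and working correlations. The condition number of the working correlation does not enter. An exchangeable working correlation can therefore be used with the optimal number $K$ of knots, and with cluster sizes growing like any power of the number $n$ of clusters. The theorem of Ma (2012) requires sizes $o(n^{1/4})$ in this case. No estimator can improve our rate, so $\tau_n=o(K)$ is the sharp condition for oracle efficiency. The lower bound also shows that the earlier theorem needs a correction. Finally, we justify simultaneous confidence bands on both sides of this threshold and show that the one-step estimator has the same properties.

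## 1. Introduction

Generalized estimating equations (GEE) [17] fit the marginal mean of clustered responses using a working correlation matrix that need not be the true one. Spline versions were studied in [15, 31] for partially linear and nonparametric means, and in [4, 20, 27] for additive partially linear means. The distribution theory in the last three papers concerns the regression coefficients. Reference [29] developed the theory of parametric GEE with growing cluster sizes.

We observe $n$ independent clusters $\{(Y_{ij},X_{ij},Z_{ij}):1\le j\le m_i\}$, with $X_{ij}\in\mathbb R^{d_1}$ and $Z_{ij}\in[0,1]^d$. The dimensions are fixed. Put $N=\sum_i m_i$ and $m=\max_i m_i$. The model is
$$
E(Y_{ij}\mid\text{covariates})=\mu(\eta_{ij}),\qquad \eta_{ij}=X_{ij}^T\beta+\sum_{l=1}^d\theta_l(Z_{ijl}).\tag{1}
$$

An estimator of $\theta_1$ is *oracle efficient* if it is asymptotically equivalent to the univariate estimator that knows $\beta,\theta_2,\dots,\theta_d$. Two-step estimators with this property were constructed for unclustered data in [11, 12, 28]. Ma [18] gave the version for (1) with large clusters, and that paper is our starting point. Let the two steps use $J$ and $K$ knot intervals, and let the components have smoothness $p$. Theorem 4 of [18] asserts that
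$$
\sup_z|\hat\theta^{SS}(z)-\hat\theta^{OR}(z)|=O_p\big[\kappa_n^2\{(\log N/N)^{1/2}+J^{-p}\}\big],\tag{2}
$$
where $\kappa_n$ is the condition number of the working correlations. For the exchangeable structure $\kappa_n\asymp m$. The hypotheses of [18] then force $m=o(n^{1/4})$ and exclude the optimal $K$. A rigorous treatment of confidence bands was left open there.

Later work covers neighboring problems. For independent observations, bands or uniform expansions are available for series estimators [1], partitioning-based M-estimators [3], two-step estimators of additive coefficient models [19] and smooth backfitting [16]. Reference [24] treats kernel regression with growing clusters. References [2, 13, 30] describe transitions from sparse to dense functional data. To our knowledge, these works neither improve (2) nor provide bands for model (1) with a nondiagonal working correlation and growing clusters.

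In this paper we prove the following.

1. The leading stochastic term of $\hat\theta^{SS}-\hat\theta^{OR}$ has order $(\tau_n/N)^{1/2}$ pointwise and $(\tau_n\log N/N)^{1/2}$ uniformly, with no factor $\kappa_n$ (Theorem 2). When $\tau_n$ is bounded, oracle efficiency holds at the optimal $K$ for $m\le N^{1-\delta}$, with $\delta>0$ arbitrary (Corollary 1).
2. No estimator can improve the rate $(\tau_n/N)^{1/2}$ (Theorem 3). In particular, (2) does not hold as stated when $\tau_n$ is large.
3. A cluster multiplier bootstrap gives simultaneous bands with asymptotically exact coverage, also in cases where oracle efficiency is impossible (Theorem 4).
4. These results apply to the one-step spline estimator, which is the case $J=K$.

The high-level Jacobian conditions (A2) and (A5) of [18] are not needed. We impose explicit moment and design conditions instead, so the two sets of hypotheses are not nested; see Section 5.

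The main tool is a sup-norm bound for the inverse of the additive GEE information matrix (Lemma 2), which extends the univariate spline bound of [14]. Its proof combines two known ideas. One is the use of exponential weights to localize an inverse [7, 9]. The other is the observation, from smooth backfitting [21], that cross-component operators map $L_2$ into $L_\infty$. The bands use the Gaussian approximation method of [5, 6].

## 2. Two-step spline estimating equations

We identify a function $g$ of the covariates with its array $(g_{ij})$ of values, and write $g_i=(g_{i1},\dots,g_{im_i})^T$. Let $v(\eta)$ be a working variance function, and set $a=v^{-1/2}$ and $w=\mu'a$. Let $R_i$ be a nonrandom, positive definite working correlation matrix, and set $Q_i=R_i^{-1}$. For a candidate predictor $f$ and a test array $g$, define
$$
U_i(f;g)=\frac1N\sum_{j,j'}g_{ij}\,w(f_{ij})\,Q_{i,jj'}\,a(f_{ij'})\{Y_{ij'}-\mu(f_{ij'})\},\qquad U=\sum_iU_i .
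$$
The *linear case* is $\mu(\eta)=\eta$, $v\equiv1$. We put $\iota=0$ in the linear case and $\iota=1$ otherwise.

The components are centered by $\int\theta_l\,d\nu_l=0$ for given probability measures $\nu_l$. These may be the marginal laws, as in [18]. All splines have degree $q\ge1$ and equally spaced knots. The $J$ knot intervals of the first step are called *cells*.

*Step I.* Let $\mathcal F$ be the space of functions $f=x^Tb+\sum_lf_l(z_l)$, where each $f_l$ is a $\nu_l$-centered spline on $J$ intervals. Write $f_{-1}=f-f_1$. The pilot estimator $\hat f\in\mathcal F$ solves $U(\hat f;g)=0$ for all $g\in\mathcal F$.

*Step II.* Let $\mathcal G$ be the space of $\nu_1$-centered splines in $z_1$ on $K\le J$ intervals. With $\eta_{-1}=\eta-\theta_1$, the two-step and oracle estimators are the elements of $\mathcal G$ that solve
$$
U(\hat f_{-1}+\hat\theta^{SS};g)=0,\qquad U(\eta_{-1}+\hat\theta^{OR};g)=0\qquad\text{for all }g\in\mathcal G .
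$$
These are the estimators of [18]. If $K=J$, then $\hat f_1$ solves the first equation, so $\hat\theta^{SS}$ is the one-step estimator.

Let $W_i=\operatorname{diag}\{w(\eta_{ij})\}$ and $e_{ij}=a(\eta_{ij})\{Y_{ij}-\mu(\eta_{ij})\}$. Define
$$
\langle f,g\rangle_i=N^{-1}f_i^TW_iQ_iW_ig_i,\qquad S_i(g)=N^{-1}g_i^TW_iQ_ie_i,
$$
and let $\langle f,g\rangle$ and $S(g)$ be their sums over $i$. For $z\in[0,1]$, define $\phi_z\in\mathcal G$ and $\chi_z\in\mathcal F$ by
$$
\langle\phi_z,g\rangle=g(z)\quad(g\in\mathcal G),\qquad \langle\chi_z,f\rangle=\langle\phi_z,f_{-1}\rangle\quad(f\in\mathcal F).\tag{3}
$$
Thus $\phi_z$ is the kernel of the oracle estimator, and $\chi_z$ carries the error of the pilot. Put
$$
\psi_z=\phi_z-\chi_z,\qquad\theta^*(z)=\langle\theta_1,\phi_z\rangle,\qquad\sigma_{OR}^2(z)=\operatorname{Var}S(\phi_z),\qquad\sigma^2(z)=\operatorname{Var}S(\psi_z),
$$
where the variances are conditional on the covariates.

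For inference, let $\hat\psi_z$ be $\psi_z$ computed with $W_i$ evaluated at $\hat f$. Set $\hat\xi_i(z)=U_i(\hat f;\hat\psi_z)$ and $\hat\sigma^2(z)=\sum_i\hat\xi_i(z)^2$. Draw independent standard normal variables $G_1,\dots,G_n$. Let $\hat c_\alpha$ be the $(1-\alpha)$-quantile, given the data, of $\sup_z|\sum_iG_i\hat\xi_i(z)|/\hat\sigma(z)$. The band is
$$
\hat\theta^{SS}(z)\pm\hat c_\alpha\hat\sigma(z),\qquad z\in[0,1].\tag{4}
$$

## 3. Asymptotic properties of the estimators

Unless stated otherwise, we condition on the covariates and let $N\to\infty$. The positive constants $c,C,C_k,\delta$ do not depend on $n$, and $\|\cdot\|_k$ is the $L_k$ norm of a random variable. We use the following regularity conditions.

**(C1)** We have $\mu\in C^3(\mathbb R)$, $v\in C^2(\mathbb R)$, $\mu'>0$ and $v>0$. For an integer $1\le p\le q+1$, each $\theta_l^{(p-1)}$ is Lipschitz with constant $C$. Each cell has $\nu_l$-measure at most $C/J$.

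**(C2)** The absolute row sums of $Q_i$ are at most $C$. Outside the linear case, $X_{ij}$ and $\eta_{ij}$ are bounded by $C$. In the linear case, let $X_i$ be the matrix with rows $X_{ij}^T$. We require, possibly after one nonsingular linear transformation of the covariate $X$, that the entries of $Q_iX_i$ are bounded by $C$, that $X_i^TQ_iX_i\le CmI$, and that $\sum_iX_i^TQ_iX_i\le CNI$.

**(C3)** The $e_i$ are independent, $\operatorname{Cov}(e_i)\ge cI$, and $\|e_{ij}\|_k\le C_k$ for every $k$.

The row-sum condition holds for the independence, exchangeable and AR(1) structures, with a fixed parameter in $[0,1)$, whatever the cluster sizes. Bounded $X_{ij}$ satisfy the requirement of the linear case. The transformation allows an intercept to be rescaled, as in Example 1.

Let $\tau_n\in[1,m]$ be any sequence such that
$$
\|u^TQ_ie_i\|_k\le C_k(\tau_nu^TQ_iu)^{1/2}\qquad\text{for all }i,\ u\in\mathbb R^{m_i},\ k\ge2.\tag{5}
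$$
The choice $\tau_n=m$ is always valid, because $\|u^TQ_ie_i\|_k\le C_km^{1/2}|Q_iu|$. For Gaussian errors one may take $\tau_n\asymp1\vee\max_i\lambda_{\max}\{Q_i\operatorname{Cov}(e_i)\}$. This maximal eigenvalue is the quantity $\tau_n^{\max}$ of [18], and it equals one under correct specification.

For coordinates $l,l'$ and cells $I,I'$, put
$$
c_i(l,I;l',I')=\frac1N\sum_{j,j'}|Q_{i,jj'}|\,1\{Z_{ijl}\in I,\ Z_{ij'l'}\in I'\}.
$$
Let $\pi(l,I;l',I')=J^{-1}$ if $l=l'$ and the cells are equal or adjacent, and $\pi(l,I;l',I')=J^{-2}$ otherwise. The conditions on the design and the knots are as follows.

**(A1)** For all arguments, $\sum_ic_i\le C\pi$ and $\max_ic_i\le\epsilon_n\pi$.

**(A2)** We have $\langle f,f\rangle\ge c(|b|^2+\sum_l\int f_l^2\,dz)$ on $\mathcal F$, and $\langle g,g\rangle\ge c\int g^2\,dz$ on $\mathcal G$.

**(A3)** $K^{-2p}\le\epsilon_n\le N^{-\delta}$.

Condition (A1) says that the two-dimensional histograms are bounded and that no cluster dominates a bin. Condition (A2) concerns additive functions only, so it can hold when $\lambda_{\min}(Q_i)\to0$.

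Let $\epsilon_n'$ be $J/N$ times the largest number of observations that one cluster places in one cell of one coordinate. Since $Q_{i,jj}\ge1$, we have $(m\vee J)/N\le\epsilon_n'\le\epsilon_n$. Define
$$
s_n=\{\min(\tau_nJ/N,\ \epsilon_n')\}^{1/2}+K^{-p},\qquad r_n=\epsilon_n^{1/2}s_n .
$$

The next result verifies (A1) and (A2) for random designs.

**Proposition 1.** *Let the covariates be independent across clusters. Suppose that (C1) and (C2) hold almost surely, and that (A2) holds for $E\langle\cdot,\cdot\rangle$. Assume one of the following.*

*(a) The $Z_{ijl}$ have densities bounded by $C$, as do the pairs $(Z_{ijl},Z_{ij'l'})$ with $(j,l)\ne(j',l')$ and $Q_{i,jj'}\ne0$. Put $\bar\epsilon=J^2m/N$ and $\bar\epsilon'=Jm/N$.*

*(b) Given a cluster-level variable, $Z_{i1},\dots,Z_{im_i}$ are independent, with one- and two-dimensional marginal densities bounded by $C$. Put $\bar\epsilon=(J^2+m)/N$ and $\bar\epsilon'=(J+m)/N$.*

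*If $\bar\epsilon\le N^{-\delta}$, then for every $\gamma>0$, with probability tending to one, (A1) and (A2) hold with $\epsilon_n=N^\gamma\bar\epsilon$, and $\epsilon_n'\le N^\gamma\bar\epsilon'$.*

The bounds in our proofs depend only on the constants in the conditions. The theorems therefore hold unconditionally whenever their conditions hold with probability tending to one.

**Theorem 1.** *Assume (C1)–(C3) and (A1)–(A3). With probability tending to one, each of the three estimating equations has exactly one root whose components are within uniform distance $N^{-\delta/4}$ of the truth. In the linear case the roots are globally unique. For these roots and every $\gamma>0$, uniformly in $z\in[0,1]$,*
$$
\begin{aligned}
\hat\theta^{OR}(z)-\theta^*(z)&=S(\phi_z)+O_p(\iota N^\gamma r_n),\\
\hat\theta^{SS}(z)-\theta^*(z)&=S(\psi_z)+O_p(J^{-p}+\iota N^\gamma r_n).
\end{aligned}
$$
*Moreover, $\sup_z|\theta^*(z)-\theta_1(z)|\le CK^{-p}$.*

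Our main result follows from this expansion.

**Theorem 2.** *Under the conditions of Theorem 1, for every $\gamma>0$ and every fixed $z$,*
$$
\hat\theta^{SS}(z)-\hat\theta^{OR}(z)=O_p\{(\tau_n/N)^{1/2}+J^{-p}+\iota N^\gamma r_n\},\tag{6}
$$
*and*
$$
\sup_z|\hat\theta^{SS}(z)-\hat\theta^{OR}(z)|=O_p\{(\tau_n\log N/N)^{1/2}+J^{-p}+\iota N^\gamma r_n\}.\tag{7}
$$
*Uniformly in $z$,*
$$
\min\{\sigma(z),\sigma_{OR}(z)\}\ge c(K/N)^{1/2},\qquad|\sigma(z)-\sigma_{OR}(z)|\le C(\tau_n/N)^{1/2}.\tag{8}
$$
*Suppose also that $J^{-p}+\iota N^\gamma r_n=o\{(K/N)^{1/2}\}$ for some $\gamma>0$. If $\tau_n=o(K)$, then (6) is $o_p\{\sigma_{OR}(z)\}$ and $\sigma/\sigma_{OR}\to1$ uniformly. If $\tau_n\log N=o(K)$, then (7) is $o_p\{\inf_z\sigma_{OR}(z)\}$.*

**Remark 1.** The last term in (6) and (7) is absent in the linear case. For other links, under design (b), it is $o\{(\tau_n/N)^{1/2}\}$ for small $\gamma$ whenever $J^3+Jm\le N^{1-\delta}$ and $K^{-2p}\le CJ/N$.

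To show that the first term is necessary, consider the linear case with $d=2$, $X_{ij}=1$, $m_i=m$ and $Q_i=I$. Let $\ell(z)=\sqrt3(2z-1)$. Take the $Z_{ij}$ independent with density $1+\ell(z_1)\ell(z_2)/4$, and let $\nu_1,\nu_2$ be its uniform marginals. Given any sequence $1\le\tau_n\le m$, set
$$
H_{ij}=\ell(Z_{ij2})-\tfrac14\ell(Z_{ij1}),\qquad e_{ij}=\varsigma b_iH_{ij}+(1-\varsigma^2H_{ij}^2)^{1/2}\zeta_{ij},\qquad\varsigma^2=\frac{\tau_n}{6m},\tag{9}
$$
where the $b_i$ and $\zeta_{ij}$ are independent standard normal variables, independent of the covariates. Since $H_{ij}^2\le75/16$, the matrix $\operatorname{Cov}(e_i)$ has unit diagonal and eigenvalues in $[1/5,1+\tau_n]$. Hence (C3) and (5) hold.

Let $P_0$ be the unconditional law of the data when $\beta=\theta_1=\theta_2=0$. Let $P_1$ be the law when $\beta=0$, $\theta_1=-t\ell/4$ and $\theta_2=t\ell$, where $t=\{\tau_n/(6N)\}^{1/2}$.

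**Theorem 3.** *In model (9), let $K^2+m\le N^{1-\delta}$ and fix $z\ne1/2$. Then $\sigma_{OR}^2(z)=O_p(K/N)$. For every estimator $\check\theta$,*
$$
\liminf_{N\to\infty}\ \max_{u=0,1}P_u\Big\{|\check\theta(z)-\hat\theta^{OR}(z)|\ge\frac{|\ell(z)|}{25}\Big(\frac{\tau_n}{N}\Big)^{1/2}\Big\}\ge\frac14 .
$$
*Consequently, no estimator satisfies $\check\theta(z)-\hat\theta^{OR}(z)=o_p\{\sigma_{OR}(z)\}$ under both laws unless $\tau_n=o(K)$. For $\check\theta=\hat\theta^{SS}$, the bound holds under $P_0$ alone.*

**Remark 2.** In (9), take $\tau_n=m=n$, $p=2$, $K\asymp N^{1/5}$ and $J\asymp N^{1/4}$. In the notation of [18],
$$
\lambda_n^{\min}=\lambda_n^{\max}=1,\qquad\tau_n^{\min}\ge1/5,\qquad\tau_n^{\max}\le n+1 .
$$
Condition (A4) of that paper holds, since $Km\log N/N\to0$, $K^{-5/2}N^{1/2}=O(1)$, $(N/K)^{1/2}J^{-2}\to0$ and $\log N/K\to0$. Its other conditions are immediate, because the equations are linear and the design density lies in $[1/4,7/4]$. Bound (2) would give $O_p\{(\log N/N)^{1/2}\}$. By Theorem 3, however, the distance exceeds $cN^{-1/4}$ with probability bounded away from zero. Thus Theorem 4 of [18] needs a further restriction on $\tau_n^{\max}$.

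Inference remains possible beyond the threshold, because $\hat\sigma$ accounts for the pilot error. Put $\underline\sigma=\inf_z\sigma(z)$ and assume:

**(A4)** $r_n\le N^{-\delta}\underline\sigma$ and $J^{-p}(\log N)^{1/2}=o(\underline\sigma)$.

**Theorem 4.** *Assume (C1)–(C3) and (A1)–(A4). Then $\sup_z|\hat\sigma(z)/\sigma(z)-1|\to0$ in probability, and $\{\hat\theta^{SS}(z)-\theta^*(z)\}/\hat\sigma(z)\to N(0,1)$ in distribution for each $z$. The band (4) contains $\theta^*$ on all of $[0,1]$ with probability tending to $1-\alpha$. If $K^{-p}(\log N)^{1/2}=o(\underline\sigma)$, the same conclusions hold with $\theta_1$ in place of $\theta^*$.*

**Remark 3.** Condition (A4) does not require $\tau_n=o(K)$. In the setting of Remark 2, we have $r_n\le N^{-1/2+\gamma}$, $J^{-p}\asymp N^{-1/2}$ and $\underline\sigma\ge cN^{-2/5}$. The band is therefore valid, although no estimator is oracle efficient.

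**Corollary 1.** *Suppose that the distributional assumptions of Proposition 1(b) and condition (C3) hold, that $\tau_n=O(1)$, and that $m\le N^{1-\delta}$.*

*(i) If $K\asymp N^{1/(2p+1)}$ and $J\asymp K\log N$, then $\sup_z|\hat\theta^{SS}-\hat\theta^{OR}|=o_p(\inf_z\sigma_{OR})$, and (4) has asymptotic coverage $1-\alpha$ for $\theta^*$.*

*(ii) If $K=J\asymp N^{1/(2p+1)}\log N$, then the one-step estimator $\hat f_1$ has the same oracle property, and (4) has asymptotic coverage $1-\alpha$ for $\theta_1$.*

Indeed, in both cases $\epsilon_n\le N^{-c}$, $s_n\le C(K\log N/N)^{1/2}$ and $J^{-p}(\log N)^{1/2}=o\{(K/N)^{1/2}\}$. Theorems 2 and 4 apply with a smaller $\delta$.

**Remark 4.** For a correctly specified exchangeable structure with $m_i=m$, condition (A4) of [18] requires
$$
m^4\log N=o(K),\qquad Km\log N=o(N),\qquad K^{2p+1}\ge cNm^2 .
$$
The first two requirements give $m=o(n^{1/4})$. The third excludes the optimal $K$ as soon as $m\to\infty$. Corollary 1 allows $m=n^A$ for every fixed $A$.

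Pointwise normality of undersmoothed series estimators is classical for independent data [1, 22]. The additions in Corollary 1(ii) are the oracle equivalence and the band for large clusters.

## 4. Examples

We verify the conditions of Corollary 1 for the exchangeable working correlation with a fixed parameter $\varrho\in(0,1)$, which need not be the true one. With $\Pi_i=\mathbf 1\mathbf 1^T/m_i$,
$$
Q_i=(1-\varrho)^{-1}(I-\Pi_i)+(1-\varrho+m_i\varrho)^{-1}\Pi_i\ \ge\ I-\Pi_i.\tag{10}
$$

Let $m_i\ge2$, let the parameters be fixed, and let $X_{ij}=(1,\tilde X_{ij}^T)^T$. The vectors $(\tilde X_{ij},Z_{ij})$ are bounded and independent, with a common law. Assume that $Z_{ij}$ has a density bounded away from zero and infinity, with marginals $\nu_l$, and that $E\operatorname{Cov}(\tilde X_{ij}\mid Z_{ij})$ is nonsingular. As in [25], a function $f=\tilde x^Tb+\sum_lf_l$ with centered $f_l$ satisfies
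$$
\operatorname{Var}f\asymp Ef^2\asymp|b|^2+\sum_l\int f_l^2 .
$$

In both examples $e_{ij}=b_i+\zeta_{ij}$. Given $b_i$ and the covariates, the $\zeta_{ij}$ are independent and centered, with variance at least $c$. All moments of $b_i$ and $\zeta_{ij}$ are bounded. Then
$$
\|u^Te_i\|_k\le C_k(|\mathbf 1^Tu|+|u|)\le C_k(u^TR_iu)^{1/2}.
$$
Replacing $u$ by $Q_iu$ gives (5) with $\tau_n=1$.

**Example 1 (Continuous response).** Consider the linear case with $m_i\ge c(N/n)^{1/2}$. Rescale the intercept column to $x_0=(N/n)^{1/2}$. By (10), condition (C2) holds and $\langle x_0,x_0\rangle\asymp1$. For $f$ as above, (10) also gives
$$
E\langle b_0x_0+f,\,b_0x_0+f\rangle\ge\tfrac12\operatorname{Var}f .
$$
Since $E\langle f,f\rangle\le CEf^2$, the triangle inequality shows that the left side is also at least $cb_0^2$. Thus (A2) holds in expectation.

**Example 2 (Binary response).** Take the logit link with $v=\mu(1-\mu)$. Let $b_i$ be bounded, centered and independent of the covariates. Given $b_i$, let the $Y_{ij}$ be independent with success probabilities $\mu(\eta_{ij})+v(\eta_{ij})^{1/2}b_i\in[c,1-c]$. Suppose that $\tilde X_{ij}$ is independent of $Z_{ij}$ and that at least two of the $\theta_l$ are nonconstant.

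By strict convexity, $1/w(\eta)=2\cosh(\eta/2)$ has a nonzero mixed difference in those two coordinates. It therefore lies outside the closed subspace $\mathcal H\subset L_2$ of additive partially linear functions. So the closed subspace $w\mathcal H$ contains no nonzero constant, and $\operatorname{Var}(wf)\ge cEf^2$ on $\mathcal H$. By (10), $E\langle f,f\rangle\ge\frac12\operatorname{Var}(wf)$, which gives (A2) in expectation.

## 5. Discussion

Oracle efficiency with large clusters is governed by the comparison of $\tau_n$ with $K$. The threshold is a worst-case statement. For a particular covariance structure, the leading difference $S(\chi_z)$ may be smaller than $(\tau_n/N)^{1/2}$. We do not claim that the logarithm in (7) is always necessary.

Several cases remain outside our results. We assume moments of all orders, bounded row sums of $Q_i$, and $J^2\le N^{1-\delta}$ for random designs. For nonlinear links we require bounded covariates, and (A2) excludes directions about which the information is only $o(N)$. If the covariates within a cluster satisfy only the pairwise density bounds of Proposition 1(a), we need $J^2m\le N^{1-\delta}$. As in the theory of [18], the working correlation is not estimated. We have not studied finite-sample performance.

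## Appendix

Write $A_n\prec a_n$ if $A_n=O_p(N^\gamma a_n)$ for every $\gamma>0$. If polynomially many variables have $L_k$ norms at most $C_ka_n$ for every $k$, their maximum is $\prec a_n$ by Markov's inequality. In particular, $e_*=1+\max_{i,j}|e_{ij}|\prec1$. For independent centered $V_i$ and $k\ge2$, we use the Marcinkiewicz–Zygmund and Rosenthal [23] inequalities
$$
\Big\|\sum V_i\Big\|_k\le C_k\Big(\sum\|V_i\|_k^2\Big)^{1/2},\qquad\Big\|\sum V_i\Big\|_k\le C_k\Big\{\Big(\sum EV_i^2\Big)^{1/2}+\Big(\sum E|V_i|^k\Big)^{1/k}\Big\}.\tag{11}
$$

We also use standard spline facts [8, 10]. The B-splines $b_s$ on $M$ equal intervals are nonnegative, sum to one, and are each supported on at most $q+1$ consecutive intervals. For $g=\sum g_sb_s$,
$$
\sup|g|\asymp\max|g_s|,\qquad\int g^2\asymp M^{-1}\sum g_s^2,\qquad\sup|g'|\le CM\max|g_s| .
$$
Under (C1), each $\theta_l$ is within uniform distance $CM^{-p}$ of a spline. Subtracting a constant makes this spline centered.

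Let $\tilde\theta_l$ and $\tilde\theta^S$ be such centered approximants for steps I and II. Put
$$
\Delta_l=\theta_l-\tilde\theta_l,\quad\Delta=\sum_l\Delta_l,\quad\Delta_{-1}=\Delta-\Delta_1,\quad\Delta^S=\theta_1-\tilde\theta^S,\quad\tilde f=\eta-\Delta\in\mathcal F .
$$

### A.1. Proof of Theorem 1

Let $\mathcal B$ be the following labeled list of arrays $g$, each with a mass $\pi_g$:

- the step I B-splines in every coordinate, with mass $1/J$;
- the step II B-splines, with mass $1/K$;
- the columns of $X$, the constant $1$, and the arrays $J^p\Delta_l$ and $K^p\Delta^S$, with mass $1$.

The total mass is bounded. All members are bounded arrays, except possibly the columns of $X$ in the linear case. We treat $h=\sum_{g\in\mathcal B}h_gg$ as a coefficient vector, and represent elements of $\mathcal F$ and $\mathcal G$ by their own generators. For such $h$, and for a linear functional $L$ on coefficient vectors, put
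$$
|h|_\infty=\max|h_g|,\quad|h|_1=\sum\pi_g|h_g|,\quad|h|_2^2=\sum\pi_gh_g^2,\quad\|L\|_*=\max|L(g)|/\pi_g .
$$
The norms $|\cdot|_1$ and $\|\cdot\|_*$ are dual to each other.

Write $g\sim g'$ if $g$ and $g'$ are B-splines in the same coordinate whose supports are within distance $2/J$. Define
$$
\pi(g,g')=\pi_g\pi_{g'}+\min(\pi_g,\pi_{g'})1\{g\sim g'\}.
$$
Counting neighbors gives $\sum_{g'}\pi(g,g')\le C\pi_g$. For bounded $g,g'$, put
$$
n_i(g)=N^{-1}\sum_j|g_{ij}|,\qquad c_i(g,g')=N^{-1}\sum_{j,j'}|Q_{i,jj'}||g_{ij}||g'_{ij'}| .
$$

**Lemma 1.** *For bounded $g\in\mathcal B$, we have $\sum_in_i(g)\le C\pi_g$ and $\max_in_i(g)\le C\epsilon_n'\pi_g$. For all $g,g'\in\mathcal B$,*
$$
\sum_i|\langle g,g'\rangle_i|\le C\pi(g,g'),\qquad\max_i|\langle g,g'\rangle_i|\le C\epsilon_n\pi(g,g').
$$
*The same two bounds hold for $c_i(g,g')$ when $g$ and $g'$ are bounded. Consequently,*
$$
|\langle h,h'\rangle|\le C\min(|h|_\infty|h'|_1,\ |h|_2|h'|_2),\qquad\langle h,h\rangle_i\le C\epsilon_n|h|_2^2.\tag{12}
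$$

*Proof.* The support of a B-spline $g$ is covered by at most $CJ\pi_g$ cells. Summing over these cells, and using $Q_{i,jj}\ge1$, gives the bounds on $n_i(g)$. For bounded arrays of mass one, use $n_i(g)\le Cm_i/N$.

For two B-splines, sum (A1) over the pairs of covering cells. Pairs that are equal or adjacent in the same coordinate occur only if $g\sim g'$, and there are at most $CJ\min(\pi_g,\pi_{g'})$ of them. This bounds $c_i(g,g')$. If $g'$ is bounded and has mass one, then $c_i(g,g')\le Cn_i(g)$ by (C2). For bounded arrays, $|\langle g,g'\rangle_i|\le Cc_i(g,g')$.

It remains to treat a column $x$ of $X$ in the linear case. For bounded $g$, (C2) gives $|\langle g,x\rangle_i|\le Cn_i(g)$. For two columns, use (C2), the Cauchy–Schwarz inequality and $m/N\le\epsilon_n$.

Finally, (12) follows from the bound on $\sum_{g'}\pi(g,g')$ and the Schur test. ∎

For $\mathcal V\in\{\mathcal F,\mathcal G\}$, let $T_{\mathcal V}L$ be the unique $f\in\mathcal V$ with $\langle f,g\rangle=L(g)$ for all $g\in\mathcal V$. Here $L$ need only be defined on the span of the generators of $\mathcal V$.

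**Lemma 2.** *For large $N$, $|T_{\mathcal V}L|_\infty\le C\|L\|_*$.*

*Proof.* Let $\|L\|_*\le1$ and $f=T_{\mathcal V}L$. Let $M=J$ or $M=K$ according to the space. By (A3), $M\to\infty$. By (A2),
$$
c|f|_2^2\le L(f)\le|f|_1\le C|f|_2,
$$
so $|f|_1+|f|_2\le C$. This bounds the coefficients of the columns of $X$.

Fix a coordinate $l$, and let $f_s$ now denote the B-spline coefficients of $f$ in that coordinate. Choose $t$ to maximize $|f_t|$. For $\lambda\in(0,1]$, put
$$
\omega_s=e^{-\lambda|s-t|},\qquad u_r=\sum_s\omega_s^rf_sb_s,\qquad\bar u_r=\int u_r\,d\nu_l\quad(r=1,2),\qquad A^2=\sum_s\omega_s^2f_s^2 .
$$
Then $\max_s|f_s|\le A$, $|u_1|_2^2=A^2/M$ and $|u_r|_1+|\bar u_r|\le C_\lambda A/M$. Applying (A2) to $u_1-\bar u_1\in\mathcal V$ and using (12), we get
$$
cA^2/M\le\langle u_1,u_1\rangle+C_\lambda A^2/M^2 .
$$

Next we compare $\langle u_1,u_1\rangle$ with $\langle u_2,f\rangle$. If $b_s\sim b_{s'}$, then $|s-s'|\le C$, so $|\omega_{s'}-\omega_s|\le C\lambda\omega_{s'}$. Also $|\langle b_s,b_{s'}\rangle|\le C/M$. The neighboring pairs therefore contribute at most
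$$
\frac{C\lambda}{M}\sum_{b_s\sim b_{s'}}\omega_s\omega_{s'}|f_s||f_{s'}|\le\frac{C\lambda A^2}{M}
$$
to the difference. All other pairs of generators satisfy $|\langle g,g'\rangle|\le C\pi_g\pi_{g'}$. They contribute at most
$$
C|u_1|_1^2+C|u_2|_1|f|_1\le C_\lambda(A^2/M^2+A/M).
$$

Finally, $u_2-\bar u_2\in\mathcal V$, so
$$
\langle u_2,f\rangle=L(u_2-\bar u_2)+\bar u_2\langle1,f\rangle\le C_\lambda A/M .
$$
Combining these bounds gives
$$
cA^2\le C\lambda A^2+C_\lambda(A^2/M+A),
$$
where $c$ and $C$ do not depend on $\lambda$. Choose $\lambda$ small and then $M$ large. It follows that $A\le C$. ∎

**Lemma 3.** *Uniformly in $z$ and $z'$, we have $|\phi_z|_1\le C$, $|\chi_z|_\infty\le C$ and $|\psi_z-\psi_{z'}|_1\le CK|z-z'|$.*

*Proof.* For every $L$,
$$
L(\phi_z)=\langle T_{\mathcal G}L,\phi_z\rangle=(T_{\mathcal G}L)(z).
$$
Lemma 2 and duality give $|\phi_z|_1\le C$ and $|\phi_z-\phi_{z'}|_1\le CK|z-z'|$.

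The generators occurring in $f_{-1}$ are never neighbors of a B-spline in the first coordinate. By Lemma 1, the functional $f\mapsto\langle\phi_z,f_{-1}\rangle$ therefore has $\|\cdot\|_*$-norm at most $C|\phi_z|_1$. Apply Lemma 2 to this functional, and to its analogue with $\phi_z-\phi_{z'}$. ∎

Define the random part of the Jacobian by
$$
D(h;g)=\frac1N\sum_{i,j,j'}g_{ij}Q_{i,jj'}\big\{w'(\eta_{ij})h_{ij}+w(\eta_{ij})(a'/a)(\eta_{ij'})h_{ij'}\big\}e_{ij'} .
$$
It vanishes in the linear case.

**Lemma 4.** *For $g\in\mathcal B$ and every $k$,*
$$
\|S(g)\|_k\le C_ks_n\pi_g,\qquad\|S_i(g)\|_k\le C_kr_n\pi_g .
$$
*Moreover, $\|S\|_*\prec s_n$, and $\|D(h;\cdot)\|_*\le D_*|h|_\infty$ for all $h$, where $D_*\prec\epsilon_n^{1/2}$.*

*Proof.* By (5), every array $h$ satisfies
$$
\|S_i(h)\|_k^2\le C_k\tau_n\langle h,h\rangle_i/N.\tag{13}
$$
By Lemma 1 and (11), it follows that
$$
\|S(g)\|_k\le C_k\pi_g\{\tau_n/(N\pi_g)\}^{1/2},\qquad\|S_i(g)\|_k\le C_k\pi_g\{\epsilon_n\tau_n/(N\pi_g)\}^{1/2}.
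$$
If $\pi_g=1$, this suffices, because $\tau_n/N\le m/N\le\epsilon_n'$. For a B-spline, $1/\pi_g\le J$, and we also have $\|S_i(g)\|_k\le C_kn_i(g)$. The latter bound gives $\|S(g)\|_k\le C_k(\epsilon_n')^{1/2}\pi_g$ and $\|S_i(g)\|_k\le C_k\epsilon_n'\pi_g$. Taking the smaller bound in each case proves the claims on $S$.

The contribution of cluster $i$ to $D(g';g)$ is centered. By (C2), (C3) and $Q_{i,jj}\ge1$, its $L_k$ norm is at most $C_kc_i(g,g')$. Hence $\|D(g';g)\|_k\le C_k\epsilon_n^{1/2}\pi(g,g')$. Summing over $g'$ shows that
$$
D_*=\max_g\pi_g^{-1}\sum_{g'}|D(g';g)|\prec\epsilon_n^{1/2}.\qquad∎
$$

*Proof of Theorem 1.* A Taylor expansion of each summand of $U$ gives
$$
U(\eta+h;g)=S(g)-\langle h,g\rangle+D(h;g)+\operatorname{Rem}(h;g),
$$
with $\operatorname{Rem}(0;\cdot)=0$. The remainder vanishes in the linear case. Otherwise, for $|h|_\infty,|h'|_\infty\le1$, the second derivatives of the summands are bounded by $Ce_*|g_{ij}||Q_{i,jj'}|/N$. Lemma 1 then gives
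$$
\|\operatorname{Rem}(h;\cdot)-\operatorname{Rem}(h';\cdot)\|_*\le Ce_*(|h|_\infty+|h'|_\infty)|h-h'|_\infty .
$$

Let $h_0$ be a possibly random coefficient vector with $|h_0|_\infty\prec s_n$. An element $f\in\mathcal V$ solves $U(\eta+h_0+f;g)=0$ for all $g\in\mathcal V$ exactly when it is a fixed point of
$$
\Phi(f)=T_{\mathcal V}\{S-\langle h_0,\cdot\rangle+D(h_0+f;\cdot)+\operatorname{Rem}(h_0+f;\cdot)\}.
$$
In the linear case $\Phi$ is constant, so the root is globally unique.

In general, (A3) gives $s_n\le2\epsilon_n^{1/2}\le2N^{-\delta/2}$. By Lemmas 2 and 4, $|\Phi(0)|_\infty\prec s_n$. For any fixed $C_0$, the Lipschitz constant of $\Phi$ on the ball $|f|_\infty\le C_0N^{-\delta/4}$ is $\prec N^{-\delta/4}$. With probability tending to one, $\Phi$ is therefore a contraction of this ball into itself. Its unique fixed point satisfies
$$
|f|_\infty\prec s_n,\qquad|f-T_{\mathcal V}\{S-\langle h_0,\cdot\rangle\}|_\infty\prec\iota(\epsilon_n^{1/2}s_n+s_n^2)\le3\iota r_n.\tag{14}
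$$

We apply (14) three times. In what follows, "rem" denotes a term that is $\prec\iota r_n$, in $|\cdot|_\infty$ or uniformly in $z$.

For the pilot, take $\mathcal V=\mathcal F$ and $h_0=-\Delta$. Then $f^I=\hat f-\tilde f$ satisfies $|f^I|_\infty\prec s_n$ and
$$
f^I=T_{\mathcal F}S+O(J^{-p})+\text{rem}.
$$

For the oracle, take $\mathcal V=\mathcal G$ and $h_0=-\Delta^S$. This gives
$$
\hat\theta^{OR}(z)=\tilde\theta^S(z)+S(\phi_z)+\langle\Delta^S,\phi_z\rangle+\text{rem}=\theta^*(z)+S(\phi_z)+\text{rem}.
$$
Also $\theta^*(z)-\theta_1(z)=\langle\Delta^S,\phi_z\rangle-\Delta^S(z)=O(K^{-p})$, by (12) and Lemma 3.

For the two-step estimator, take $\mathcal V=\mathcal G$ and $h_0=-\Delta^S+f^I_{-1}-\Delta_{-1}$. Subtracting the oracle expansion gives
$$
\hat\theta^{SS}(z)-\hat\theta^{OR}(z)=-\langle f^I_{-1}-\Delta_{-1},\phi_z\rangle+\text{rem}.
$$
By (3), $\langle(T_{\mathcal F}S)_{-1},\phi_z\rangle=\langle T_{\mathcal F}S,\chi_z\rangle=S(\chi_z)$. Using (12) and Lemma 3 for the other terms, we obtain
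$$
\hat\theta^{SS}(z)-\hat\theta^{OR}(z)=-S(\chi_z)+O(J^{-p})+\text{rem}.\tag{15}
$$
This proves the theorem. ∎

### A.2. Proof of Theorem 2

By (12), (13) and Lemma 3,
$$
\operatorname{Var}S(\chi_z)\le C\tau_n/N,\qquad\|S_i(\chi_z)\|_k\le C_k(\epsilon_n\tau_n/N)^{1/2}.
$$
Together with (15), the first bound proves (6). It also proves the second part of (8), by the triangle inequality in $L_2$.

The map $z\mapsto S(\chi_z)$ is a polynomial of degree at most $q$ on each of the $K$ intervals. Its supremum is thus at most $C$ times its maximum over $q+1$ equally spaced points in each interval. At these points, truncate the variables $(N/\tau_n)^{1/2}S_i(\chi_z)$ at level $N^{-\delta/4}$. Their $L_k$ norms are at most $C_kN^{-\delta/2}$ for every $k$. Hence truncation changes none of them with probability tending to one, and changes the mean of each sum by $o(1)$. Bernstein's inequality and a union bound give
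$$
\sup_z|S(\chi_z)|=O_p\{(\tau_n\log N/N)^{1/2}\},
$$
which proves (7).

For the lower bound in (8), choose a step II B-spline $b$ with $b(z)\ge1/(q+1)$. Put $g=b-\int b\,d\nu_1\in\mathcal G$. For large $K$,
$$
g(z)\ge c,\qquad|g|_1\le C/K,\qquad N^{-1}\sum_i|W_ig_i|^2\le C/K .
$$
We have $\langle\phi_z,g\rangle=g(z)$ and, by (12), $|\langle\chi_z,g\rangle|\le C/K$. So for $h\in\{\phi_z,\psi_z\}$, the Cauchy–Schwarz inequality yields
$$
c\le\langle h,g\rangle^2\le\frac CK\cdot\frac1N\sum_i|Q_iW_ih_i|^2 .
$$
By (C3), $\operatorname{Var}S(h)\ge cN^{-2}\sum_i|Q_iW_ih_i|^2\ge cK/N$. The remaining assertions follow from (6)–(8). ∎

### A.3. Proof of Proposition 1

**Lemma 5.** *Let $V_1,\dots,V_n$ be independent, with $\sum_iE|V_i|\le C$ and $\|V_i\|_k\le C_kb$ for all $k$, where $b\le N^{-c}$. Then for all $r,\gamma>0$ and $k\ge2$,*
$$
\sum_iE|V_i|^{1+r}\le C_{r,\gamma}(N^\gamma b)^r,\qquad\Big\|\sum_i(V_i-EV_i)\Big\|_k\le C_{k,\gamma}N^\gamma b^{1/2}.
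$$

*Proof.* Splitting at $|V_i|=N^\gamma b$ gives, for every $k'>0$,
$$
E|V_i|^{1+r}\le(N^\gamma b)^rE|V_i|+Cb^{1+r}N^{-\gamma k'},
$$
where $C$ depends on $r$ and $k'$. Take $k'\ge1/\gamma$ and use $n\le N$. The second claim follows from the first, with $\gamma$ small, and Rosenthal's inequality. ∎

*Proof of Proposition 1.* The density and row-sum bounds give $Ec_i\le Cm_i\pi/N$. We claim that
$$
\|c_i\|_k\le C_k\bar\epsilon\,\pi.\tag{16}
$$
In case (a), this follows from $c_i\le Cm/N$. The bound $\epsilon_n'\le Jm/N$ is immediate.

In case (b), condition on the cluster-level variable. By (11), independent variables $0\le V_j\le C$ satisfy $\|\sum V_j\|_k\le C_k(1+\sum EV_j)$. So the count of a cluster in one cell has $L_k$ norm at most $C_k(1+m/J)$, which gives the claim on $\epsilon_n'$. Likewise, the terms with $j=j'$ in $Nc_i$ have a sum of norm at most $C_k(1+m\pi)$.

The sum over $j\ne j'$ is four times the average, over all subsets $A\subset\{1,\dots,m_i\}$, of the sum over $j\in A$ and $j'\notin A$. Fix $A$ and condition also on $(Z_{ij'})_{j'\notin A}$. The latter sum then consists of independent bounded terms indexed by $j$. Its mean is at most $C/J$ times the count of the cluster in $I'$. Its $L_k$ norm is therefore at most $C_k(1+m/J^2)$. Since $1+m\pi\le(J^2+m)\pi$, this proves (16).

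A union bound now gives the second part of (A1). Lemma 5, applied to $c_i/\pi$, gives the first part.

Let $g,g'$ be generators of $\mathcal F$ or $\mathcal G$. By the covering argument of Lemma 1, the variables $\langle g,g'\rangle_i/\pi(g,g')$ also satisfy the hypotheses of Lemma 5, with $b=\bar\epsilon$. Thus
$$
\max_{g,g'}|\langle g,g'\rangle-E\langle g,g'\rangle|/\pi(g,g')\prec\bar\epsilon^{1/2}.
$$
The Schur test gives $|\langle f,f\rangle-E\langle f,f\rangle|=o_p(1)|f|_2^2$ uniformly in $f$. This proves (A2). ∎

### A.4. Proof of Theorem 3

The design density is at least $1/4$, so (A2) holds in expectation. By Proposition 1(b) with $J=K$, we have $\langle g,g\rangle\ge c\int g^2$ on $\mathcal G$ with probability tending to one. This event and $\phi_z$ depend only on the first coordinates $(Z_{ij1})$. On the event,
$$
\langle\phi_z,\phi_z\rangle=\phi_z(z)\le CK^{1/2}\langle\phi_z,\phi_z\rangle^{1/2},
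$$
so $\langle\phi_z,\phi_z\rangle\le CK$.

We have $E\{\ell(Z_{ij2})\mid Z_{ij1}\}=\ell(Z_{ij1})/4$. Given the first coordinates, the $H_{ij}$ are therefore independent, bounded and centered, and the $e_{ij}$ are uncorrelated with variance one. Consequently,
$$
\sigma_{OR}^2(z)=O_p(K/N),\qquad\langle\phi_z,H\rangle=O_p\{(K/N)^{1/2}\}=o_p(1).
$$

We now use Le Cam's two-point method [26]. The mean response is $tH$ under $P_1$ and zero under $P_0$. Passing from $P_0$ to $P_1$ thus amounts to shifting every $b_i$ by $t/\varsigma=n^{-1/2}$. The Kullback–Leibler divergence between the two laws is at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$.

As functions of the data, the oracle estimators under $P_0$ and $P_1$ are
$$
O_0=\langle\phi_z,Y\rangle,\qquad O_1=\langle\phi_z,Y-t\ell(Z_2)\rangle .
$$
Since $\ell\in\mathcal G$,
$$
O_0-O_1=t\{\ell(z)/4+\langle\phi_z,H\rangle\}.
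$$
Hence $|O_0-O_1|\ge t|\ell(z)|/5$ with probability tending to one.

Let $A_u=\{|\check\theta(z)-O_u|\ge t|\ell(z)|/10\}$. Then $P_0(A_0\cup A_1)\to1$, and
$$
P_0(A_0)+P_1(A_1)\ge P_0(A_0)+P_0(A_1)-\tfrac12\ge\tfrac12-o(1).
$$
Since $10\sqrt6<25$, this proves the displayed bound of the theorem.

Finally, $tH\in\mathcal F$, and its first component lies in $\mathcal G$. Passing from $P_0$ to $P_1$ therefore shifts both $\hat\theta^{SS}$ and $\hat\theta^{OR}$ by exactly $-t\ell/4$. Their difference has the same law in the two cases. ∎

### A.5. Proof of Theorem 4

We use two published results.

**(G1)** [6, Proposition 2.1, rescaled.] Let $V_1,\dots,V_n$ be independent centered vectors in $\mathbb R^P$, with $n\ge4$ and $P\ge3$. Suppose that, for all $j$,
$$
\sum_iEV_{ij}^2=1,\qquad\sum_iE|V_{ij}|^{2+r}\le b^r\quad(r=1,2),
$$
and that $E\max_j|V_{ij}|^k\le2b^k$ for all $i$. Then $\sum_iV_i$ and the centered Gaussian vector with the same covariance assign to every hyperrectangle probabilities that differ by at most
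$$
C_k\big[\{b^2\log^7(Pn)\}^{1/6}+\{b^2n^{2/k}\log^3(Pn)\}^{1/3}\big].
$$

**(G2)** [5, Theorems 2 and 3.] Consider two centered Gaussian vectors in $\mathbb R^P$, $P\ge2$, with unit variances and with covariances differing by at most $\upsilon$. The Kolmogorov distance between their maxima is at most $C\upsilon^{1/3}\{1\vee\log(P/\upsilon)\}^{2/3}$. Either maximum falls in a given interval of length $2x$ with probability at most $4x\{1+(2\log P)^{1/2}\}$.

Maxima of absolute values are covered by doubling the dimension.

*Step 1: the estimated scores.* Put $\xi_i(z)=S_i(\psi_z)$ and $\hat h=\hat f-\eta=f^I-\Delta$, so that $|\hat h|_\infty\prec s_n$. We show that
$$
\sup_z\Big[\sum_i\{\hat\xi_i(z)-\xi_i(z)\}^2\Big]^{1/2}\prec r_n.\tag{17}
$$

In the linear case, $\hat\psi_z=\psi_z$ and $U_i(\hat f;g)-S_i(g)=-\langle\hat h,g\rangle_i$. By Lemma 1, the Euclidean norm over $i$ of this difference is at most $C\epsilon_n^{1/2}\pi_g|\hat h|_\infty$ for $g\in\mathcal B$. Since $|\psi_z|_1\le C$, (17) follows.

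Outside the linear case, let $[\cdot,\cdot]$ denote the form $\langle\cdot,\cdot\rangle$ with the weights evaluated at $\hat f$. Lemma 1 gives
$$
|[g,g']-\langle g,g'\rangle|\le C|\hat h|_\infty\pi(g,g').
$$
With probability tending to one, the new form therefore satisfies (A2) and Lemmas 1–3. For every $L$,
$$
L(\hat\phi_z-\phi_z)=\langle T_{\mathcal G}L,\hat\phi_z\rangle-[T_{\mathcal G}L,\hat\phi_z],
$$
so $|\hat\phi_z-\phi_z|_1\le C|\hat h|_\infty$. Next, $\hat\chi_z-\chi_z=T_{\mathcal F}L'$, where
$$
L'(f)=\langle\hat\chi_z,f\rangle-[\hat\chi_z,f]+[\hat\phi_z,f_{-1}]-\langle\phi_z,f_{-1}\rangle .
$$
As in Lemma 3, $\|L'\|_*\le C|\hat h|_\infty$. Hence $\sup_z|\hat\psi_z-\psi_z|_1\prec s_n$.

For $g\in\mathcal B$, we also have
$$
|S_i(g)|\le Ce_*n_i(g),\qquad|U_i(\hat f;g)-S_i(g)|\le Ce_*|\hat h|_\infty n_i(g),\qquad\sum_in_i(g)^2\le C\epsilon_n\pi_g^2 .
$$
Now write
$$
\hat\xi_i(z)-\xi_i(z)=\{U_i(\hat f;\hat\psi_z)-S_i(\hat\psi_z)\}+S_i(\hat\psi_z-\psi_z).
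$$
Expanding in $\mathcal B$ and applying the triangle inequality gives (17).

*Step 2: discretization and covariances.* Let $\mathcal Z$ be a grid in $[0,1]$ of mesh $N^{-10}$. By Lemmas 3 and 4 and the bounds in Step 1, the functions $S(\psi_z)$ and $\sigma(z)$ have Lipschitz constants $O_p(N^2)$. So do the vectors $(\xi_i(z))_i$ and $(\hat\xi_i(z))_i$ in Euclidean norm. Also $\underline\sigma\ge cN^{-1/2}$, by (8).

Put $V_i(z)=\xi_i(z)/\sigma(z)$. Then $\sum_iEV_i(z)^2=1$. By Lemmas 3 and 4 and (A4), $\|V_i(z)\|_k\le C_kN^{-\delta}$. Lemma 5, with $b=N^{-2\delta}$, gives
$$
\max_{z,z'\in\mathcal Z}\Big|\sum_i\{V_i(z)V_i(z')-EV_i(z)V_i(z')\}\Big|\prec N^{-\delta}.
$$
Combining this with (17), (A4) and the Lipschitz bounds, we get $\sup_z|\hat\sigma/\sigma-1|\prec N^{-\delta}$.

It also follows that, on $\mathcal Z$, the conditional covariances of the bootstrap process $\sum_iG_i\hat\xi_i(z)/\hat\sigma(z)$ differ from the covariances of $\sum_iV_i(z)$ by $\prec N^{-\delta}$. For both processes, the Lipschitz bounds show that replacing the supremum over $[0,1]$ by the maximum over $\mathcal Z$ changes it by $O_p(N^{-1})$.

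*Step 3: Gaussian approximation.* Let $F_n$ be the distribution function of the maximum absolute value of the centered Gaussian vector with the covariance of $\{\sum_iV_i(z)\}_{z\in\mathcal Z}$. By (G2), $F_n$ is continuous.

By Lemma 5 applied to $V_i(z)^2$, the hypotheses of (G1) hold for large $N$ with $b=N^{-\delta/2}$ and a fixed $k>20/\delta$. The resulting bound tends to zero. So the distribution function of $\max_{\mathcal Z}|\sum_iV_i(z)|$ is uniformly within $o(1)$ of $F_n$. In particular, this maximum is $O_p\{(\log N)^{1/2}\}$.

By Theorem 1, (A4) and Step 2,
$$
\sup_z\frac{|\hat\theta^{SS}(z)-\theta^*(z)|}{\hat\sigma(z)}=\max_{z\in\mathcal Z}\Big|\sum_iV_i(z)\Big|+o_p\{(\log N)^{-1/2}\}.
$$
The anti-concentration bound in (G2) shows that the distribution function of the left side is also uniformly within $o(1)$ of $F_n$. By Step 2 and both parts of (G2), the conditional distribution function of the bootstrap supremum is uniformly within $o_p(1)$ of $F_n$.

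Thus $F_n(\hat c_\alpha)\to1-\alpha$ in probability. For every small $x>0$, with probability tending to one, $\hat c_\alpha$ lies between the $(1-\alpha-x)$- and $(1-\alpha+x)$-quantiles of $F_n$. The coverage probability therefore tends to $1-\alpha$.

For fixed $z$, we have $\sum_iE|V_i(z)|^3\to0$, so Lyapunov's theorem gives the normal limit. Finally, if $K^{-p}(\log N)^{1/2}=o(\underline\sigma)$, replacing $\theta^*$ by $\theta_1$ changes the studentized statistics by $o_p\{(\log N)^{-1/2}\}$. The same argument then applies. ∎
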